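\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\cc{\mathbb{C}}
\def\M{\mathfrak{M}}
\def\H{\mathcal H}
\def\h{\mathfrak h}
\def\R{\mathcal R}
\def\D{\mathcal D}
\def\N{\mathcal N}
\def\V{\mathcal V}
\def\W{\mathcal W}
\def\sA{\mathsf A}
\def\sB{\mathsf B}
\def\sC{\mathsf C}
\def\pre{\noindent{\bf Proof: }}
\def\fin{\hfill$\Box$\medskip}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\supp{\mathrm{supp}\,}
\def\enc{\mathrm{Enc}}
\def\rhoinv{\rho^{\mathrm{inv}}}
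\def\eps{\varepsilon}
\def\ket#1{|#1\rangle}
\def\ketbra#1#2{|#1\rangle\langle#2|}

\title{Invariant states of open quantum random walks:\\
an elementary proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} Carbone and Pautrat decomposed the fast recurrent space of an open quantum random walk into minimal enclosures, and determined the blocks of every invariant state in this decomposition. We give a short, self-contained proof, valid for any quantum channel on a separable Hilbert space. Minimal enclosures are found by averaging a rank-one projection and applying Bessel's inequality, and the same averaging determines the blocks.
\medskip

\noindent{\bf AMSSC:} 81P16, 46L55, 47A15, 47A35.

\section{Introduction}

An open quantum random walk (OQRW), in the sense of Attal \textit{et al.} \cite{APSS}, is a walk on a graph in which the walker carries a quantum state and the transition probabilities are replaced by operators. For a classical Markov chain, the invariant probabilities are the mixtures of those carried by the positive recurrent classes. Carbone and Pautrat obtained the counterpart of this fact for OQRWs (\cite[Proposition 7.11 and Theorem 7.13]{CP1}), extending to infinite dimension a result of Baumgartner and Narnhofer (\cite{BN}). The classes become subspaces, called minimal enclosures, and an invariant state may have off-diagonal blocks between two of them, of a rigidly prescribed form. Our aim is a simpler proof of this result.

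Two things have to be done. The first is to show that minimal enclosures exist. This is automatic in finite dimension, but in the absence of an invariant state it can fail even for recurrent evolutions (see \cite{Gi}). The second is to compute the blocks. The proofs known to us proceed as follows:
\begin{itemize}
\item in \cite{CP1}, minimal enclosures come from extremal invariant states and the Krein-Milman theorem, diagonal blocks from a Perron-Frobenius theorem, and off-diagonal blocks from differentiating a family of projections;
\item in \cite{CP2}, which treats general channels, existence is deduced from two theorems on von Neumann algebras: the fixed points of the dual map form the range of a normal conditional expectation (Frigerio and Verri, \cite{FV}), and such a range is atomic (Tomiyama, \cite{Tom});
\item Fagnola, Sasso and Umanit\`a (\cite{FSU}, in continuous time) and Carbone and Jen\v cov\'a (\cite{CJ}) start from these two theorems, and then read off the invariant states from the decomposition of an atomic algebra into type~I factors. This is the shortest route we know of, and the closest to ours. For its finite-dimensional version see \cite{Lin} and \cite[Appendix A]{HJPW}.
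\end{itemize}

We use none of the theorems just listed. Our only tools beyond basic Hilbert space theory are the spectral theorem and the weak-$*$ compactness of bounded closed balls. The proof rests on one observation: on the fast recurrent space, every operator $Y$ can be replaced by an operator $\overline Y$ that commutes with the transition operators and has the same expectation in all invariant states. Any cluster point of the Ces\`aro means of $Y$ will do, and no convergence, linearity or continuity in $Y$ is needed. If $Y=\ketbra vv$ with $\|v\|=1$, then every non-zero enclosure on which $\overline Y\geq\eps$ captures at least $\eps$ of the squared norm of $v$. At most $1/\eps$ such enclosures can be mutually orthogonal, so that splitting them must stop at a minimal one. The same observation reduces the computation of each block to a single scalar.

Several ingredients are borrowed. The commutator identity in Lemma \ref{lem_comm} is standard (see \cite{Lin}, \cite{HJPW}, \cite[Proposition 1]{CJ}), cluster points of Ces\`aro means are used in \cite[section 3]{CP1}, and Lemma \ref{lem_schur} is Schur's lemma. Averaging a rank-one projection is the classical way to find irreducible subrepresentations of a compact group (see \cite[chapter 5]{Fol}). The counting argument of Proposition \ref{prop_min} can be viewed as a direct proof of the case of Tomiyama's theorem that is relevant here. What we contribute is this argument, and the observation that together with the above ingredients it suffices for the whole theorem.

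The article is organized as follows. Section \ref{sec_oqrw} fixes the notation. Section \ref{sec_enc} relates enclosures to operators commuting with the transitions, and introduces the averaging. Section \ref{sec_min} proves that minimal enclosures exist and computes the blocks between two of them. Section \ref{sec_dec} assembles these facts into the decomposition result, Theorem \ref{theo_main}. Section \ref{sec_ex} contains an application and an example.

\section{Open quantum random walks}\label{sec_oqrw}

Let $V$ be a countable set and $\H=\bigoplus_{i\in V}\h_i$, where the $\h_i$ are separable Hilbert spaces. A vector $x$ of $\h_i$, seen in $\H$, is written $x\otimes\ket i$. Given operators $L_{i,j}:\h_j\to\h_i$ with $\sum_i L_{i,j}^*L_{i,j}=\id$ for every $j$, the associated OQRW is the map
\[
\M(\rho)=\sum_{i,j\in V}A_{i,j}\,\rho\,A_{i,j}^*,\qquad A_{i,j}=L_{i,j}\otimes\ketbra ij,
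\]
on the space $\mathcal I_1(\H)$ of trace-class operators. It is a particular \emph{channel}, that is, a map
\begin{equation}\label{eq_channel}
\Phi(\rho)=\sum_\kappa A_\kappa\,\rho\,A_\kappa^*,\qquad \sum_\kappa A_\kappa^*A_\kappa=\id,
\end{equation}
where $\kappa$ runs over a countable set and the second series converges strongly. The dual map $\Phi^*(X)=\sum_\kappa A_\kappa^*XA_\kappa$ is a weak-$*$ continuous contraction of $\mathcal B(\H)=\mathcal I_1(\H)^*$.

An operator $T\in\mathcal I_1(\H)$ is \emph{invariant} if $\Phi(T)=T$. A \emph{state} is a positive operator of trace one, and $\supp\rho=(\mathrm{Ker}\,\rho)^\perp$. The orthogonal projection on a closed subspace $\V$ is written $P_\V$. Such a subspace is an \emph{enclosure} if $\supp\Phi(\rho)\subset\V$ for every state $\rho$ supported in $\V$. An enclosure is \emph{minimal} if it is non-zero and contains no other non-zero enclosure. The \emph{fast recurrent space} $\R$ is the closed span of the supports of the invariant states, and $\D=\R^\perp$.

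We recall two easy facts from \cite{CP1}, with their proofs.

\begin{lemme}\label{lem_enc}
A closed subspace is an enclosure if and only if it is stable under every $A_\kappa$. The support of an invariant state is an enclosure, and so is $\R$.
\end{lemme}

\pre For a state $\rho$ we have $\langle y,\Phi(\rho)y\rangle=\sum_\kappa\|\rho^{1/2}A_\kappa^*y\|^2$, which vanishes exactly when $y$ is orthogonal to all the spaces $A_\kappa\,\supp\rho$. So $\supp\Phi(\rho)$ is the closed span of these spaces, and all three claims follow. \fin

For a path $\pi=(i_0,\ldots,i_\ell)$ in $V$, let $L_\pi=L_{i_\ell,i_{\ell-1}}\cdots L_{i_1,i_0}$, with $L_\pi=\id$ if $\ell=0$. For $\phi\in\H$, the closed span of all the vectors $(L_\pi\otimes\ketbra{i_\ell}{i_0})\,\phi$ is an enclosure for $\M$ containing $\phi$, denoted $\enc(\phi)$. Two vectors \emph{communicate} if each lies in the enclosure so generated by the other.

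\begin{lemme}\label{lem_site}
A minimal enclosure $E$ of $\M$ is of the form $\enc(x\otimes\ket i)$, and $E\setminus\{0\}$ is a communication class.
\end{lemme}

\pre The closed span of the spaces $A_{i,j}E$ is an enclosure inside $E$, non-zero by \eqref{eq_channel}, hence equal to $E$. So $E$ is spanned by vectors of the form $x\otimes\ket i$, and is stable under the projections on the $\h_i$ as well as under the $A_{i,j}$. For every non-zero $\phi\in E$ we get $\enc(\phi)\subset E$, and $\enc(\phi)=E$ by minimality. \fin

This is the only place where the graph structure matters. In the next two sections, $\Phi$ is an arbitrary channel.

\section{Enclosures and invariant states}\label{sec_enc}

The first lemma treats enclosures and fixed points of $\Phi^*$ at once.

\begin{lemme}\label{lem_comm}
Let $X\in\mathcal B(\H)$ be either the projection on an enclosure, or a self-adjoint fixed point of $\Phi^*$. Then $XA_\kappa=A_\kappa X$ on $\R$ for every $\kappa$, and $X\R\subset\R$.
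\end{lemme}

\pre In both cases $\Phi^*(X)X=X^2$; in the first, this is because $XA_\kappa X=A_\kappa X$. Taking adjoints, $X\Phi^*(X)=X^2$. With $Z_\kappa=XA_\kappa-A_\kappa X$ we therefore have
\[
\sum_\kappa Z_\kappa^*Z_\kappa=\Phi^*(X^2)-\Phi^*(X)X-X\Phi^*(X)+X^2=\Phi^*(X^2)-X^2 .
\]
The right-hand side has zero expectation in any invariant state $\rho$. So every $Z_\kappa$ vanishes on $\supp\rho$, which gives the first claim. It follows that $\Phi(X\rho X)=X\Phi(\rho)X=X\rho X$. This positive invariant operator has its support in $\R$, and that support is the closure of $X\,\supp\rho$. This gives the second claim. \fin

\begin{coro}\label{coro_inR}
A minimal enclosure $E$ that is not orthogonal to $\R$ is contained in $\R$.
\end{coro}

\pre The enclosure $E\cap\R$ contains $P_E\R\neq\{0\}$, so it equals $E$. \fin

Since $\R$ is an enclosure, the restrictions of the $A_\kappa$ to $\R$ define a channel. Its invariant states are those of $\Phi$, and its enclosures are those of $\Phi$ that lie in $\R$. \textbf{From here to the end of section \ref{sec_min} we work with this restriction, that is, we assume $\H=\R$.} Let $\N$ be the $*$-algebra of bounded operators that commute with all $A_\kappa$ and all $A_\kappa^*$.

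\begin{lemme}\label{lem_N}
\begin{enumerate}
\item A closed subspace $\V$ is an enclosure if and only if $P_\V\in\N$. In particular, the orthogonal complement of an enclosure in a larger one is an enclosure, and so is every spectral subspace of a self-adjoint element of $\N$.
\item If $T$ is invariant and $X,X'\in\N$, then $XTX'$ is invariant.
\item Every non-zero enclosure contains the support of an invariant state.
\end{enumerate}
\end{lemme}

\pre Point 1 follows from Lemmas \ref{lem_enc} and \ref{lem_comm}, since the spectral projections of an operator commute with everything that commutes with it. Point 2 is clear from \eqref{eq_channel}. For point 3, if $\V\neq\{0\}$ then, as $\H=\R$, some invariant state $\rho$ has $P_\V\rho P_\V\neq0$. If $\V$ is an enclosure, this operator is invariant by points 1 and 2, and we normalize it. \fin

We now come to the averaging, which will be used twice.

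\begin{lemme}\label{lem_av}
For every $Y\in\mathcal B(\H)$ there is $\overline Y\in\N$, self-adjoint if $Y$ is, such that
\begin{equation}\label{eq_av}
\tr(T\,\overline Y)=\tr(T\,Y)\quad\mbox{for every invariant }T.
\end{equation}
\end{lemme}

\pre Treating real and imaginary parts separately, we may assume $Y=Y^*$. The operators $Y_n=\frac1n\sum_{k=0}^{n-1}\Phi^{*k}(Y)$ are self-adjoint and satisfy
\[
\|Y_n\|\leq\|Y\|,\qquad\|\Phi^*(Y_n)-Y_n\|\leq\tfrac2n\|Y\|,\qquad\tr(TY_n)=\tr(TY)
\]
for $T$ invariant. So the sequence $(Y_n)$ has a weak-$*$ cluster point $\overline Y$, and any such point is a self-adjoint fixed point of $\Phi^*$ satisfying \eqref{eq_av}. It belongs to $\N$ by Lemma \ref{lem_comm}. \fin

\section{Minimal enclosures}\label{sec_min}

The following proposition is the heart of the proof.

\begin{prop}\label{prop_min}
Every non-zero enclosure $\W$ contains a minimal enclosure.
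\end{prop}

\pre Take an invariant state $\rho$ supported in $\W$, a unit vector $v$ and a number $\eps$ with $0<\eps<\langle v,\rho\,v\rangle$. Let $Y=\ketbra vv$ and $X=P_\W\overline YP_\W$, a self-adjoint element of $\N$. By \eqref{eq_av},
\[
\tr(\eta X)=\langle v,\eta\,v\rangle\quad\mbox{for every invariant state $\eta$ supported in }\W.
\]
In particular $\tr(\rho X)>\eps$, so the spectral subspace $\V$ of $X$ for the interval $(\eps,\infty)$ is non-zero. It is an enclosure, and it lies in $\W$ because $X$ vanishes on $\W^\perp$.

Let $E\subset\V$ be a non-zero enclosure, and $\eta$ an invariant state supported in $E$. Since $X\geq\eps$ on $\V$ and $\eta\leq P_E$,
\begin{equation}\label{eq_key}
\eps\leq\tr(\eta X)=\langle v,\eta\,v\rangle\leq\|P_Ev\|^2 .
\end{equation}
By Bessel's inequality, a family of mutually orthogonal non-zero enclosures in $\V$ has at most $1/\eps$ members. Choose one with as many members as possible. Each member is minimal, for otherwise Lemma \ref{lem_N} would split it into two. \fin

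We next compare two minimal enclosures $E$ and $F$. We call them \emph{linked} if $P_F\,\N P_E\neq\{0\}$. This is the case when they are not orthogonal, because $P_FP_E$ is then a non-zero element of that space.

\begin{lemme}\label{lem_schur}
If $E$ and $F$ are linked minimal enclosures, then $P_F\,\N P_E=\cc\,Q$, where $Q^*Q=P_E$ and $QQ^*=P_F$. Being linked is an equivalence relation.
\end{lemme}

\pre A self-adjoint element of $P_E\,\N P_E$, seen as an operator on $E$, has no spectral subspace other than $\{0\}$ and $E$, so it is a multiple of $P_E$. Hence $P_E\,\N P_E=\cc P_E$, and likewise for $F$. Take $Q\in P_F\,\N P_E$ of norm one. Then $Q^*Q$ and $QQ^*$ are positive multiples of $P_E$ and $P_F$, of norm one, so they equal $P_E$ and $P_F$. Any $X\in P_F\,\N P_E$ satisfies $X=Q(Q^*X)\in\cc\,Q$. Symmetry and transitivity follow by taking adjoints and products of such operators $Q$. \fin

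The second use of the averaging gives all the blocks, diagonal or not.

\begin{prop}\label{prop_blocks}
A minimal enclosure $E$ carries a unique invariant state $\rhoinv_E$, and $\supp\rhoinv_E=E$. If $E$ and $F$ are minimal enclosures and $T$ is invariant, then $P_ETP_F$ is invariant, and it is zero unless $E$ and $F$ are linked. If they are, then with $Q$ as in Lemma \ref{lem_schur},
\begin{equation}\label{eq_block}
P_E\,T\,P_F=\tr(TQ)\;\rhoinv_E\,Q^*,\qquad\rhoinv_F=Q\,\rhoinv_E\,Q^* .
\end{equation}
\end{prop}

\pre Let $\rhoinv_E$ be any invariant state supported in $E$. Its support is an enclosure, hence equals $E$. Put
\[
S=\begin{cases}P_ETP_F-\tr(TQ)\,\rhoinv_EQ^*&\mbox{if $E$ and $F$ are linked,}\\ P_ETP_F&\mbox{otherwise.}\end{cases}
\]
By Lemma \ref{lem_N}, both $P_ETP_F$ and $S$ are invariant. Moreover $S=P_ESP_F$, and $\tr(SX)=0$ for all $X\in P_F\,\N P_E$: in the first case this space is $\cc\,Q$ and $\tr(\rhoinv_EQ^*Q)=1$, and in the second it is $\{0\}$. So for every $Y\in\mathcal B(\H)$,
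\[
\tr(SY)=\tr(S\,\overline Y)=\tr(S\,P_F\overline YP_E)=0,
\]
and $S=0$. The case $F=E$, $Q=P_E$ shows that $\rhoinv_E$ is unique. Finally $Q\rhoinv_EQ^*$ is an invariant state supported in $F$, so it is $\rhoinv_F$. \fin

\section{Decompositions of OQRWs and invariant states}\label{sec_dec}

We return to an OQRW $\M$, and no longer assume $\H=\R$. The results above apply to the restriction of $\M$ to $\R$, and operators on $\R$ are extended by zero on $\D$.

\begin{prop}\label{prop_dec}
The space $\R$ is the orthogonal sum of an at most countable family of minimal enclosures. Given any such family, sort its members into classes of linked enclosures. Denote by $E_\alpha$, $\alpha\in\sA$, those that are alone in their class, and by $(E_{\beta,\gamma})_{\gamma\in\sC_\beta}$, $\beta\in\sB$, the classes with at least two members, so that
\begin{equation}\label{eq_dec}
\H=\D\oplus\bigoplus_{\alpha\in\sA}E_\alpha\oplus\bigoplus_{\beta\in\sB}\bigoplus_{\gamma\in\sC_\beta}E_{\beta,\gamma}.
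\end{equation}
The sets $\sA$ and $\sB$ are both empty only if $\M$ has no invariant state, and:
\begin{itemize}
\item each $E_\alpha$ and each $E_{\beta,\gamma}$ is of the form $\enc(x\otimes\ket i)$, and its non-zero vectors form a communication class;
\item a minimal enclosure that is not orthogonal to $E_\alpha$ equals $E_\alpha$;
\item a minimal enclosure that is not orthogonal to $E_{\beta,\gamma}$ lies in $\bigoplus_{\gamma'\in\sC_\beta}E_{\beta,\gamma'}$.
\end{itemize}
\end{prop}

\pre Take a maximal family of mutually orthogonal minimal enclosures in $\R$. It is at most countable by separability. The orthogonal complement of its sum in $\R$ is an enclosure containing no minimal one, so it is zero by Proposition \ref{prop_min}.

The first point is Lemma \ref{lem_site}. Let $F$ be a minimal enclosure that is not orthogonal to some member $E$ of the family. Then $F\subset\R$ by Corollary \ref{coro_inR}. Every member that is not orthogonal to $F$ is linked to $F$, and hence to $E$. So $F$ lies in the sum of the class of $E$, which proves the last two points. \fin

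Fix a decomposition \eqref{eq_dec}. For an index $m$ equal to some $\alpha$ or $(\beta,\gamma)$, let $P_m$ be the projection on $E_m$, and let $P_0=P_\D$. By Proposition \ref{prop_blocks}, $E_m$ carries a unique invariant state $\rhoinv_m$, whose support is $E_m$. For $\gamma\neq\gamma'$ in $\sC_\beta$, let $Q_{\beta,\gamma,\gamma'}$ be the partial isometry from $E_{\beta,\gamma}$ onto $E_{\beta,\gamma'}$ given by Lemma \ref{lem_schur}. By \eqref{eq_block},
\begin{equation}\label{eq_Q}
\rhoinv_{\beta,\gamma'}=Q_{\beta,\gamma,\gamma'}\,\rhoinv_{\beta,\gamma}\,Q_{\beta,\gamma,\gamma'}^*,
\qquad
Q_{\beta,\gamma,\gamma'}^*\,\rhoinv_{\beta,\gamma'}=\rhoinv_{\beta,\gamma}\,Q_{\beta,\gamma,\gamma'}^* .
\end{equation}
We can now prove the theorem of Carbone and Pautrat, together with its converse and with explicit coefficients.

\begin{theo}\label{theo_main}
A state $\rho$ is invariant for $\M$ if and only if:
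\begin{enumerate}
\item $P_0\,\rho=\rho\,P_0=0$;
\item $P_\alpha\,\rho\,P_\alpha=\tr(\rho P_\alpha)\,\rhoinv_\alpha$ for every $\alpha\in\sA$;
\item $P_{\beta,\gamma}\,\rho\,P_{\beta,\gamma}=\tr(\rho P_{\beta,\gamma})\,\rhoinv_{\beta,\gamma}$ for every $\beta\in\sB$ and $\gamma\in\sC_\beta$;
\item $P_{\beta,\gamma}\,\rho\,P_{\beta,\gamma'}=\tr(\rho\,Q_{\beta,\gamma,\gamma'})\,\rhoinv_{\beta,\gamma}\,Q_{\beta,\gamma,\gamma'}^*$ for every $\beta\in\sB$ and $\gamma\neq\gamma'$ in $\sC_\beta$;
\item all the remaining blocks $P_m\,\rho\,P_{m'}$ vanish.
\end{enumerate}
Each block of an invariant state is itself invariant, and each block in point 4 is non-zero for some invariant state.
\end{theo}

\pre If $\rho$ is invariant, point 1 holds by the definition of $\R$. Points 2 to 5, and the invariance of the blocks, are Proposition \ref{prop_blocks} with $T=\rho$.

Conversely, under conditions 1 to 5 every block of $\rho$ is invariant, by Lemma \ref{lem_N}. Let $\Pi_n$ be finite sums of the $P_m$ increasing to $P_\R$. The operators $\Pi_n\rho\,\Pi_n$ are invariant and converge to $\rho$ in trace norm, so $\rho$ is invariant.

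For the last claim, write $Q=Q_{\beta,\gamma,\gamma'}$ and $U=(P_{\beta,\gamma}+Q)/\sqrt2$. Then $U\in\N$ and $U^*U=P_{\beta,\gamma}$. So $U\rhoinv_{\beta,\gamma}U^*$ is an invariant state, and its block in point 4 is $\frac12\rhoinv_{\beta,\gamma}Q^*\neq0$. \fin

\begin{remark}
The grouping in \eqref{eq_dec} is the finest one with the properties listed in Proposition \ref{prop_dec}. Indeed, $U$ maps $E_{\beta,\gamma}$ isometrically onto a minimal enclosure that is orthogonal neither to $E_{\beta,\gamma}$ nor to $E_{\beta,\gamma'}$, so these two cannot be placed in different groups. This is how the grouping in \cite{CP1} should be read: merging two classes would preserve the listed properties, but there need be no partial isometry from a member of one onto a member of the other.
\end{remark}

\begin{remark}
Apart from the first point of Proposition \ref{prop_dec}, this section holds for every channel \eqref{eq_channel}, which is the setting of \cite{CP2}. For the extended OQRWs of \cite[section 8]{CP1} the first point holds too, since the proof of Lemma \ref{lem_site} only uses that each $A_\kappa$ acts from one site to one site.
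\end{remark}

\section{Examples and applications}\label{sec_ex}

The uniqueness and ergodic theorems for irreducible walks (\cite[section 3]{CP1}) were not used above, and we can recover them. Recall that $\M$ is irreducible if $\H$ is a minimal enclosure.

\begin{coro}
If an irreducible OQRW $\M$ has an invariant state $\rhoinv$, then this state is unique and faithful, and $\frac1n\sum_{k=0}^{n-1}\M^k(\rho)$ converges weakly to $\rhoinv$ for every state $\rho$.
\end{coro}

\pre Here $\H=\R$, so the first claim is contained in Proposition \ref{prop_blocks}, and $\N=\cc\,\id$ by Lemma \ref{lem_schur}. In the proof of Lemma \ref{lem_av}, the only possible cluster point of $(Y_n)$ is therefore $\tr(\rhoinv Y)\,\id$. By compactness, $\tr(\rho Y_n)\to\tr(\rhoinv Y)$. \fin

\begin{example}
We follow the proof on the last example of \cite{CP1}. Take $V=\{1,2\}$, $\h_1=\h_2=\cc^2$ with basis $(e_1,e_2)$, $0<p<1$, and
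\[
L_{1,1}=L_{2,2}=\sqrt p\;\id,\qquad L_{1,2}=L_{2,1}=\sqrt{1-p}\;B,
\]
where $B$ exchanges $e_1$ and $e_2$. The state $\id/4$ is invariant, so $\H=\R$. The algebra $\N$ consists of the operators
\[
\widehat X=X\otimes\ketbra11+BXB\otimes\ketbra22,\qquad X\in\mathcal B(\cc^2).
\]
For $v=e_1\otimes\ket1$, the average of $\ketbra vv$ is $\frac12P_{E_1}$, where $E_1$ is spanned by $e_1\otimes\ket1$ and $e_2\otimes\ket2$. For $\eps<\frac12$, the spectral subspace in Proposition \ref{prop_min} (with $\W=\H$) is thus $E_1$, which is already minimal. So is $E_2=E_1^\perp$, and the two are linked by $Q=\widehat X$ with $X=\ketbra{e_2}{e_1}$. Theorem \ref{theo_main} then shows that the invariant states are the operators $\frac12\widehat\tau$, with $\tau$ a state on $\cc^2$.
\end{example}

\end{document}
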